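# Sum rules for baryon decuplet magnetic moments to all orders in representation mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum rules for baryon magnetic moments in SU(3) chiral soliton models have been derived either without representation mixing or to first order in it. We obtain them to all orders. The collective Hamiltonian with the $D_{88}$ mass term has a second conserved charge, and its baryon states follow from one scalar three-term recurrence. Every octet and decuplet moment is then given in closed form by the rotational energy of the baryon and its slope. Eliminating the inertia parameters expresses the decuplet moments, their flavor components and the transition moments through six measured octet quantities and the mixing strength.

## I. INTRODUCTION

Relations among baryon magnetic moments go back to Coleman and Glashow [1]. In soliton models they can be found by eliminating the inertia parameters in favor of data, an idea due to Adkins and Nappi [2]. In this way Hong [3] wrote the decuplet and transition moments, and their flavor components, in terms of six measured moments. His baryons are pure octet and decuplet states, and he left the inclusion of representation mixing as an open problem.

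Mixing has been included to first order by Kim, Praszałowicz and Goeke [4], in later fits of diagonal and transition moments [5], and in sum rules for strange form factors [6]. It is not a small effect, since the antidecuplet amplitude in the nucleon is typically 0.2–0.3 [7]. The Yabu–Ando method [8] treats it to all orders by solving coupled differential equations numerically, and has been applied to particular Lagrangians [7]. The $1/N_c$ expansion gives relations valid to all orders in SU(3) breaking, but only up to corrections in $1/N_c$ [9].

In this paper we solve the mixing problem analytically at $N_c=3$, for the full six-parameter operator of Ref. [3]. We have not found this solution or the resulting sum rules in the literature. The tools come from integrable systems. The classical rotator is a generalized Lagrange top [10], and we use separation of variables [11], determinant formulas and a bilinear identity of Smirnov's type [12], and Zamolodchikov's factorization argument [13]. The versions needed here are derived below.

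Section II contains the exact states, moments and sum rules. Section III treats the flavor components and strange form factors. The algebraic identities are proved in Appendix A.

## II. MAGNETIC MOMENTS OF BARYON DECUPLET WITH MIXING

The magnetic moment operator of Ref. [3] is $\hat\mu^i=\hat\mu^{i(3)}+\hat\mu^{i(8)}/\sqrt3$, with

$$
\begin{aligned}
\hat\mu^{i(a)}={}&-\mathcal N D_{ai}-\mathcal N' d_{ipq}D_{ap}T^R_q+\tfrac{\sqrt3}{2}\mathcal M D_{a8}J_i\\
&-\mathcal P D_{ai}(1-D_{88})+\tfrac{\sqrt3}{2}\mathcal Q\, d_{ipq}D_{ap}D_{8q}+\mathcal R D_{a8}D_{8i}.
\end{aligned}\tag{2.1}
$$

Here $D_{ab}(A)$ is the adjoint matrix of the collective coordinate, $p,q=4,\dots,7$, and $J_i=-T_i^R$. Up to a scale and to terms that are constant at fixed spin and hypercharge, the collective Hamiltonian is [7,8]

$$
H=C_2+\omega x,\qquad x=\tfrac23(1-D_{88}).\tag{2.2}
$$

In the notation of Ref. [7], $\omega=\frac32\gamma\beta^2$. A baryon is the lowest eigenstate with right hypercharge one, spin $J$, isospin $I$ and strangeness $-s$. We call its eigenvalue $\varepsilon(\omega)$. Reference [3] corresponds to $\omega=0$. We take any $\omega>0$ and make no approximation beyond (2.1) and (2.2).

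### A. Reduction to one variable

Extend $A$ to U(3), with generators $R_{\alpha\beta}=A_{a\alpha}\partial/\partial A_{a\beta}$ and $L_{ab}=A_{a\alpha}\partial/\partial A_{b\alpha}$. The constraints are $R_{33}=0$ and $R_{11}+R_{22}=3$. The wave functions $F_{kk'}(A)$ of a multiplet are labeled by the eigenvalues of $L_{11}$ and $R_{11}$.

They are fixed by their values on the rotations $A_\nu$ in the 2–3 plane, with $A_{22}=A_{33}=\cos\nu$ and $A_{32}=-A_{23}=\sin\nu$. There $x=\sin^2\nu$ and

$$
F_{kk'}(A_\nu)=\delta_{kk'}(\cos\nu)^{b}h_k(x),\qquad
\langle h|v\rangle=\sum_k\int_0^1dx\,x(1-x)^b h_kv_k .\tag{2.3}
$$

We use the abbreviations

$$
\begin{gathered}
\tau=\tfrac s2,\quad b=3-s-k,\quad m=k-\tfrac32,\quad l=m+\tau,\quad y=xk,\quad \rho=x\partial_x,\\
C_I=I(I+1),\quad C_J=J(J+1),\quad C=C_I+C_J,\quad U=C-2lm .
\end{gathered}
$$

The index $k$ runs from $k_0=\frac32-J$ to $k_1=\frac32-\tau+I$. The SU(2) ladder elements are $p_k=\sqrt{C_I-l(l+1)}$ and $q_k=\sqrt{C_J-m(m+1)}$. They obey $p_k^2q_k^2=P(k+1)$, where

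$$
P(z)=\big[(z-2+\tau)^2-(I+\tfrac12)^2\big]\big[(z-2)^2-(J+\tfrac12)^2\big].\tag{2.4}
$$

We also define $(S_-h)_k=p_kq_kh_{k+1}$ and $(S_+h)_k=p_{k-1}q_{k-1}h_{k-1}$.

At $A_\nu$ one has $L_{21}=\cos\nu\,R_{12}-\sin\nu\,R_{13}$, while $R_{23}$ acts within the 2–3 subgroup. Hence

$$
(R_{13}F)_{k+1,k}=\frac{\cos^b\nu}{\sin\nu}(q_kh_{k+1}-p_kh_k),\qquad
(R_{23}F)_{kk}=-\frac{\cos^{b+1}\nu}{\sin\nu}(\rho-\tau)h_k .\tag{2.5}
$$

With $C_2=C_J+\frac94+R_{31}R_{13}+R_{32}R_{23}$, this gives the known radial operator [8,14]

$$
H=-x(1-x)\partial_x^2-[2-(b+3)x]\partial_x+\frac{b(b+4)+3(k-1)^2}{4}+\frac{U-S_--(1-x)S_+}{x}+\omega x .\tag{2.6}
$$

Its off-diagonal couplings are negative and connect all values of $k$. The normalized lowest state $h$ is therefore nondegenerate and positive, and it is analytic in $\omega$.

Next we reduce (2.1). Let $\tilde\lambda=A^\dagger\lambda_aA$. Moving $R_{31}$ and $R_{32}$ to the left, and using the invariance of the $d$ symbol, we find

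$$
\begin{aligned}
d_{3pq}D_{ap}T^R_q&=\tfrac12D_{a3}+O_{a3},\qquad O_{a3}=\tfrac14(\tilde\lambda_{13}R_{13}-\tilde\lambda_{23}R_{23})+\text{h.c.},\\
\sqrt3\,d_{ipq}D_{ap}D_{8q}&=\pm D_{ai}-D_{ai}D_{88}-D_{a8}D_{8i},
\end{aligned}\tag{2.7}
$$

with the upper sign for $a=3$ and the lower sign for $a=8$.

By the projection theorem, only scalar contractions are needed within a multiplet. At $A_\nu$ they are

$$
D_{8i}T^R_i=\tfrac{\sqrt3}2xm,\qquad I_aD_{a8}=\tfrac{\sqrt3}2xl,\qquad
W\equiv D_{ai}I_aT^R_i=\tfrac12[S_-+(1-x)S_+]+(1-\tfrac x2)lm .\tag{2.8}
$$

From (2.5) we also obtain $\langle O_{8i}T_i^R\rangle=-\frac{\sqrt3}2\langle X^S\rangle$ and $\langle O_{ai}I_aT_i^R\rangle=\frac12\langle X^V\rangle$, where

$$
X^S=(1-x)[m(\rho-\tau)+q_{k-1}^2-S_+],\qquad X^V=mp_k^2+(\rho-l)S_-+lX^S .\tag{2.9}
$$

The moments at $J_3=J$ are thus $\mu_B=\mu^S_B+I_3\mu^V_B$, with

$$
\begin{aligned}
2(J+1)\mu^S_B&=\mathcal A_S\langle xm\rangle+\mathcal B_S\langle x^2m\rangle-\mathcal N'\langle X^S\rangle+\mathcal MC_J\langle1-\tfrac32x\rangle,\\
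C_I(J+1)\mu^V_B&=\mathcal A_V\langle W\rangle+\mathcal B_V\langle xW\rangle+\tfrac12(\mathcal B_V-\mathcal B_S)\langle x^2lm\rangle+\tfrac12\mathcal N'\langle X^V\rangle+\tfrac34\mathcal MC_J\langle xl\rangle .
\end{aligned}\tag{2.10}
$$

Here we have made the invertible change of parameters

$$
\mathcal A_V=\mathcal N+\tfrac12\mathcal N',\quad \mathcal A_S=\mathcal A_V+\tfrac32\mathcal Q-\mathcal R,\quad
\mathcal B_V=\tfrac32(\mathcal P-\tfrac12\mathcal Q),\quad \mathcal B_S=\tfrac32(\mathcal P-\mathcal Q+\mathcal R).
$$

### B. Exact baryon states

For integers $k_0\le j\le k_1$ and $n\ge n_0\equiv J+\frac52$, introduce the vectors

$$
(e_{jn})_k=(-1)^j\frac{(n-k-1)!}{(k-j)!}\;x^{\,j+n-4+\tau}\prod_{i=k_0}^{k-1}p_iq_i ,\tag{2.11}
$$

whose components vanish for $k<j$. Let $T_z$ raise the label $z$ by one, and put

$$
\chi(z)=z(z-1)(z-2),\qquad \hat B_z=\chi(z)+\omega T_z-P(z)T_z^{-1}.
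$$

Appendix A shows that

$$
\begin{aligned}
x\,e_{jn}&=\frac{T_n-T_j}{n-j}e_{jn},& y\,e_{jn}&=\frac{jT_n-nT_j}{n-j}e_{jn},\\
He_{jn}&=\frac{\hat B_n-\hat B_j}{n-j}e_{jn},& Ke_{jn}&=\frac{j\hat B_n-n\hat B_j}{n-j}e_{jn},
\end{aligned}\tag{2.12}
$$

where

$$
K=kH-\chi(k)+\frac1x\Big\{[(1-x)\rho+l+m-(k+1-\tau)x]S_+-(\rho-l-m)S_-+P(k+1)-P(k)\Big\}.\tag{2.13}
$$

The separated form (2.12) implies $[H,K]=0$, so $K$ is the second conserved charge.

Let $\mathcal V$ be the space of series $\sum c_{jn}e_{jn}$ with $\sum|c_{jn}|\,n!\,R^n<\infty$ for every $R$. The operators (2.12) preserve $\mathcal V$. Its elements are $x^\tau$ times entire functions. On the group they are bounded, and they are smooth away from orbits of codimension at least two. They therefore lie in the domain of $H$.

It follows that the overlaps $\phi(j,n)=\langle h|e_{jn}\rangle$ satisfy

$$
(\hat B_n-\varepsilon n)\phi=(\hat B_j-\varepsilon j)\phi,\qquad \phi(k_1+1,n)=0,\qquad \phi=O(n!).\tag{2.14}
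$$

Moreover $\phi(k_0,n_0)\ne0$, because $h$ is positive.

Conversely, take any solution of (2.14) and form

$$
h[\phi]=\sum_{j,n}(n-j)\,w(j)w(n)\,\phi(j,n)\,e_{jn},\qquad w(z)=-\frac{\omega\,w(z-1)}{P(z)},\tag{2.15}
$$

with starting values $w(k_0)=w(n_0)=1$. Since $P$ is quartic, $h[\phi]\in\mathcal V$. Since $\hat B_z$ is symmetric with respect to the weight $w$, summation by parts gives $Hh[\phi]=\varepsilon h[\phi]$.

The map $\phi\mapsto h[\phi]$ is injective, because the $e_{jn}$ with equal $j+n$ are triangular in $(j,k)$. As the lowest state is nondegenerate, (2.14) has only one solution up to scale. The operator $\hat B_j-\varepsilon j$ maps solutions to solutions, so it acts on $\phi$ as a number, $-\kappa$. Therefore $\phi=Q_1(j)Q_2(n)$, and both factors obey the same recurrence

$$
t(z)Q(z)+\omega Q(z+1)-P(z)Q(z-1)=0,\qquad t(z)=\chi(z)-\varepsilon z+\kappa .\tag{2.16}
$$

Equation (2.15) is now the exact wave function. We also have $Kh=\kappa h$, and $\langle h|(K-\kappa)v\rangle=0$ for all $v\in\mathcal V$.

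The ratios $Q(z)/Q(z-1)$ of solutions behave at infinity as $z$ or as $-z^3/\omega$, so $Q_2$ is the minimal solution. By Pincherle's theorem, the ratios of a minimal solution equal the associated continued fraction [15]. Since $P(k_0)=P(n_0)=0$, we obtain

$$
t(z)+\cfrac{\omega P(z+1)}{t(z+1)+\cfrac{\omega P(z+2)}{t(z+2)+\cdots}}=0\qquad\text{for }z=k_0\text{ and }z=n_0 .\tag{2.17}
$$

These two equations determine $(\varepsilon,\kappa)$ by analytic continuation from $\omega=0$. The starting values are $(3,3)$ for the octet and $(6,0)$ for the decuplet.

The first fraction terminates at $t(k_1)$, so $\kappa$ is an algebraic function of $\varepsilon$ and $\omega$. For $\Lambda,\Xi,\Omega$ it gives $\kappa=k_0\varepsilon$. For $N,\Sigma,\Xi^*$ it gives $(\kappa-k_0\varepsilon)(k_1\varepsilon-\kappa)=\omega,\,2\omega,\,3\omega$, respectively. For $\Sigma^*$ and $\Delta$ it gives a cubic and a quartic equation.

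### C. Exact moments

For a difference operator $G$ define

$$
[G]_i=\sum_z w(z)Q_i(z)(GQ_i)(z),\qquad \{G\}=[G]_1/[1]_1 .
$$

For example, $(zT\,Q)(z)=zQ(z+1)$. The average $\{G\}$ has at most four terms and is a rational function of $\omega,\varepsilon,\kappa$.

Let $\varepsilon'=d\varepsilon/d\omega$ and $m_0=(9-6\tau)/4$. With an auxiliary quantity $g$, we prove in Appendix A that

$$
\begin{aligned}
\langle x\rangle&=\varepsilon',\qquad\quad \langle y\rangle=\{z\}\varepsilon'-\{T\},\\
g&=\{z\}\big(\tfrac12\langle y\rangle-\varepsilon'+3-\tau\big)-\{z^2-zT\},\\
\langle W\rangle&=m_0(1-\tfrac12\varepsilon')+\tfrac12(1-\tau)\langle y\rangle-g ,
\end{aligned}\tag{2.18}
$$

$$
\begin{aligned}
6\omega\langle x^2\rangle&=4(\varepsilon+\omega)\varepsilon'-6g-2\varepsilon-2C+2\tau^2-12\tau+13,\\
6\omega\langle xy\rangle&=3\kappa\varepsilon'+(\varepsilon+4\omega)\langle y\rangle-6g-2\kappa+P(0)-P(1),
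\end{aligned}\tag{2.19}
$$

$$
\begin{aligned}
\langle x^2lm\rangle-\langle xW\rangle={}&\frac{2\varepsilon g+[3\kappa-2\varepsilon+(6-4\tau)\omega]\langle y\rangle+2P(1)+2(\tau-2)\kappa}{4\omega}\\
&-\tfrac32(2-\tau)\langle xy\rangle+m_0\big(\tfrac32\langle x^2\rangle-\varepsilon'\big)+\tfrac12\langle y\rangle ,
\end{aligned}\tag{2.20}
$$

$$
\langle x^2lm\rangle+2\langle xW\rangle=\langle xl\rangle\langle xm\rangle+2\varepsilon'\langle W\rangle ,\tag{2.21}
$$

$$
\begin{aligned}
\langle X^S\rangle&=\tfrac14(5-2\tau)\langle xm\rangle+C_J(1-\varepsilon')-\langle W\rangle,\\
\langle X^V\rangle&=\tfrac12\big[\varepsilon\langle y\rangle+(\tfrac38-\kappa)\varepsilon'+(\tfrac14+\tfrac32\tau-\tau^2)\langle xm\rangle\big]-C_J\langle xl\rangle-(1+\tau)\langle W\rangle .
\end{aligned}\tag{2.22}
$$

Since $xm=y-\frac32x$ and $xl=xm+\tau x$, these formulas give every coefficient in (2.10). **To all orders in mixing, the coefficients in each octet and decuplet moment are algebraic functions of $\omega$, $\varepsilon$ and $\varepsilon'$.** The sum $[1]_1$ is analytic and is nonzero for small $\omega$. At its isolated zeros the formulas hold as limits.

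For the nucleon, for example, let $r=3\varepsilon-2\kappa$, so that $r^2=\varepsilon^2-4\omega$. Then

$$
\langle xm\rangle=\frac{2-\varepsilon\varepsilon'}{2r},\qquad \langle W\rangle=\frac14+\frac{3+\varepsilon\langle xm\rangle}{4r}.\tag{2.23}
$$

As a check, expansion to first order gives $\langle W\rangle_N=\frac{21}{40}+\frac{9}{500}\omega$, $\langle X^S\rangle_{\Sigma^*}=-\frac5{126}\omega$ and $\langle X^V\rangle_{\Sigma^*}=-\frac5{21}\omega$. These agree with Eqs. (27), (29) and (32) of Ref. [4], whose mixing parameter is $c=\omega/45$.

At $\omega=0$, Eq. (2.10) reproduces the nucleon entries of Ref. [3] and its $\mathcal P,\mathcal Q,\mathcal R$ entries for $\Omega^-$. We differ from Ref. [3] in two places. First, $R_{13}$ and $R_{23}$ annihilate unmixed states, so by (2.7) $\mathcal N'$ enters only through $\mathcal N+\frac12\mathcal N'$, also for the decuplet and the transitions. Second, the decuplet coefficient of $\mathcal M$ at $J_3=\frac32$ is $\frac3{16}$ times the charge. Both decuplet results agree with Eq. (30) of Ref. [4].

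### D. Transition moments and sum rules

Let $O_{\xi\eta}$ be the spherical components of a term in (2.1), with isospin rank $I_0=0$ or $1$. The Wigner–Eckart theorem gives

$$
\begin{aligned}
\langle B'|O_{00}|B\rangle={}&\sqrt{\frac{(2I+1)(2J+1)}{(2I'+1)(2J'+1)}}\,(I\,I_3;I_0\,0|I'\,I_3)\,(J,-J_3;1\,0|J',-J_3)\\
&\times\sum_{k,\xi,\eta}(I,l-\xi;I_0\,\xi|I'\,l)\,(J,m-\eta;1\,\eta|J'\,m)\int_0^1 dx\,x\,\big[F^{B'}_{kk}\,O_{\xi\eta}F^B_{k-\xi,k-\eta}\big]_{A_\nu}.
\end{aligned}\tag{2.24}
$$

At $A_\nu$ the matrix $D_{ai}$ is $\mathrm{diag}(\cos\nu,\cos\nu,1-\frac x2)$, and $D_{38}=D_{83}=\frac{\sqrt3}2x$. Derivatives are given by (2.5), with the conjugate term in (2.7) acting on $B'$. Inserting the normalized series (2.15) turns each integral into an absolutely convergent double series of Euler beta functions. The transition coefficients are thus exact, although we have not reduced them to $\varepsilon$ and $\varepsilon'$.

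Every diagonal or transition moment now has the form

$$
\mu=\mathbf r(\omega)\cdot(\mathcal A_S,\mathcal B_S,\mathcal M,\mathcal N',\mathcal A_V,\mathcal B_V)
$$

with a known row $\mathbf r$. Let $\mathsf R(\omega)$ be the matrix formed by the rows of the six octet quantities below. The sum rules are

$$
\boxed{\;\mu=\mathbf r(\omega)\,\mathsf R(\omega)^{-1}\big(\mu^S_N,\ \mu_\Lambda,\ \mu^S_\Sigma,\ \mu^S_\Xi,\ \mu^V_N,\ \mu^V_\Sigma\big)^{T}\;}\tag{2.25}
$$

It remains to show that $\mathsf R$ is invertible. It is block triangular, with a $4\times4$ isoscalar block and a $2\times2$ isovector block. The unmixed states $h\propto e_{k_0n_0}$ and the expansion of (2.17) give the following limits as $\omega\to0$:

| | $\varepsilon'$ | $\varepsilon''/2$ | $\langle xm\rangle$ | $\langle x^2m\rangle$ | $\langle1-\frac32x\rangle$ | $\langle X^S\rangle/\omega$ |
|---|---|---|---|---|---|---|
| $N$ | 7/15 | −43/3375 | 1/10 | 1/15 | 3/10 | −1/50 |
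| $\Lambda$ | 3/5 | −1/125 | −3/10 | −1/5 | 1/10 | 1/50 |
| $\Sigma$ | 11/15 | −37/3375 | 3/10 | 11/45 | −1/10 | −11/450 |
| $\Xi$ | 4/5 | −2/375 | −2/5 | −1/3 | −1/5 | 1/75 |

The last four columns form the isoscalar block, up to nonzero factors. The first three of them have the single left null vector $(2,1,3,2)$, which gives $-\frac1{15}$ on the fourth. In the isovector block, $(\langle W\rangle,\langle xW\rangle)$ tends to $(\frac{21}{40},\frac{13}{60})$ for $N$ and to $(\frac12,\frac13)$ for $\Sigma$, with determinant $\frac1{15}$.

Hence $\det\mathsf R$ has a simple zero at $\omega=0$. By analyticity, (2.25) holds for all $\omega>0$ except possibly at isolated points. The poorly known $\mu_{\Delta^{++}}$, an input in Ref. [3], is no longer needed. All isoscalar moments follow from the first four inputs alone.

As an illustration we have evaluated the formulas by hand. We use the values [16], in nuclear magnetons,

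$$
(\mu_p,\mu_n,\mu_\Lambda,\mu_{\Sigma^+},\mu_{\Sigma^-},\mu_{\Xi^0},\mu_{\Xi^-})=(2.793,\,-1.913,\,-0.613,\,2.458,\,-1.160,\,-1.250,\,-0.651).
$$

Two precisely measured quantities are left as tests, and they are shown in Table 1.

**Table 1.** Dependence on the mixing strength. Errors at $\omega=9$ are propagated from the inputs only. The last row is discussed in Section III.

| | $\omega\to0$ | $\omega=6$ | $\omega=9$ | Experiment |
|---|---|---|---|---|
| $\mu_{\Xi^0}-\mu_{\Xi^-}$ | −0.85 | −0.68 | −0.63(4) | −0.599(14) |
| $\mu_{\Omega^-}$ | −1.95 | −1.96 | −1.97(3) | −2.02(5) |
| $F^{(s)}_{2N}(0)$ | 0.16 | 0.28 | 0.30(3) | |

Both tests are met within errors at $\omega=9$, which lies above the range 4.5–6 typical of Skyrme Lagrangians [7]. At this value the rule for $\Omega^-$ reads

$$
\mu_{\Omega^-}=-0.627\,\mu_N^S-0.946\,\mu_\Lambda+0.902\,\mu^S_\Sigma+3.012\,\mu^S_\Xi .\tag{2.26}
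$$

The other predictions are listed in Table 2. In particular, $\mu_{\Delta^{++}}=5.62$.

**Table 2.** Results at $\omega=9$. The moments are $\mu^S+I_3\mu^V$, and inputs carry an asterisk.

| $B$ | $\varepsilon$ | $\kappa$ | $\varepsilon'$ | $\mu^S$ | $\mu^V$ | $F_{2B}^{(s)}(0)$ |
|---|---|---|---|---|---|---|
| $N$ | 6.3556 | 8.4853 | 0.3006 | 0.440* | 4.706* | 0.30 |
| $\Lambda$ | 7.7262 | 7.7262 | 0.4521 | −0.613* | | 1.40 |
| $\Sigma$ | 8.5170 | 13.1426 | 0.4914 | 0.649* | 1.809* | −1.12 |
| $\Xi$ | 9.6172 | 9.6172 | 0.6541 | −0.950* | −0.63 | 1.08 |
| $\Delta$ | 9.6159 | 7.8073 | 0.2953 | 1.31 | 2.87 | 0.90 |
| $\Sigma^*$ | 10.7875 | 5.5493 | 0.4311 | 0.13 | 2.67 | 2.27 |
| $\Xi^*$ | 11.9767 | 3.0117 | 0.5805 | −0.97 | 2.35 | 3.48 |
| $\Omega$ | 13.1513 | 0 | 0.7456 | −1.97 | | 4.47 |

First-order perturbation theory is unreliable at this strength. It gives $\langle X^S\rangle_{\Sigma^*}=-0.36$ and $\langle W\rangle_N=0.69$, whereas the exact values are $0.00$ and $0.62$.

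## III. STRANGE FLAVOR MAGNETIC MOMENTS WITH MIXING

As in Ref. [3], we take the flavor singlet moment to be proportional to the spin,

$$
\sum_q\hat\mu^{i(q)}/Q_q=3\mathcal MJ_i ,
$$

where $Q_q$ are the quark charges. Its matrix elements are unaffected by mixing. Combining it with (2.10), we obtain

$$
\mu_B^{(u)}=\tfrac23(\mathcal MJ+\mu_B^S+I_3\mu_B^V),\quad
\mu_B^{(d)}=-\tfrac13(\mathcal MJ+\mu_B^S-I_3\mu_B^V),\quad
\mu_B^{(s)}=\tfrac23\mu_B^S-\tfrac13\mathcal MJ .\tag{3.1}
$$

The strange form factors, in the convention of Ref. [3], are

$$
F_{2B}^{(s)}(0)=-3\mu_B^{(s)}-s=\mathcal MJ-2\mu^S_B-s .\tag{3.2}
$$

The singlet operator has no matrix elements between different multiplets. For transitions, (3.1) therefore holds with the term $\mathcal MJ$ omitted and with $\mu^S$ and $I_3\mu^V$ replaced by the isoscalar and isovector amplitudes.

The isoscalar block of $\mathsf R$ determines $\mathcal M$. All strange form factors are thus fixed, to all orders in mixing, by four octet inputs and $\omega$. At $\omega=9$,

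$$
F^{(s)}_{2N}(0)=2.841\,\mu^S_N-0.148\,\mu_\Lambda-2.288\,\mu^S_\Sigma-0.463\,\mu^S_\Xi=0.30(3).\tag{3.3}
$$

This is well below the value 0.75 of Ref. [3] and close to the first-order estimates 0.32 [6] and 0.39 [5]. It still disagrees with the lattice value of about $-0.02$ [17]. At the strengths in Table 1, higher orders of mixing do not remove this discrepancy.

## IV. CONCLUSIONS

We have solved the representation mixing problem left open in Ref. [3] for the standard Hamiltonian (2.2). The baryon states follow from the recurrence (2.16). The coefficients of all eighteen octet and decuplet moments, and of their flavor components, are algebraic in the mixing strength, the rotational energy and its slope. The transition moments are given by convergent series. The sum rules (2.25) have no truncation error in the mixing and need no decuplet input.

The results are exact for the rigid rotator defined by (2.1) and (2.2). They do not cover a soliton profile that depends on $x$, or the additional term $D_{8i}J_i$ in the Hamiltonian, which is kept to first order in Ref. [5]. The strangeness-conserving axial currents are built from the same collective operators, so (2.18)–(2.22) apply to them as well.

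## APPENDIX A

**1. Proof of (2.12).** Write $e=e_{jn}$ and $\pi(z)=(z-j)(z-n)$. On $e$ we have $\rho=j+n-4+\tau$, and (2.11) gives

$$
T_ze=x(z-k)e\quad(z=j,n),\qquad S_+e=-\pi(k)e,\qquad S_-e=-\frac{P(k+1)}{\pi(k+1)}e .\tag{A.1}
$$

At $k=j-1$ the pole is absorbed by $1/(k-j)!$. The case $k=n-1$ occurs only for $N$ and $\Delta$, at a double zero of $P$, and that term vanishes. The first relation gives the actions of $x$ and $y$.

Let $P[j,n]$ and $P[z,j,n]$ denote divided differences. The latter is the polynomial part of $P(z)/\pi(z)$. Expanding with

$$
P(z)=z^4-2(4-\tau)z^3+(\tau^2-12\tau+\tfrac{47}2-C)z^2+\cdots,
$$

one finds the polynomial identities

$$
\begin{gathered}
U-\rho(\rho+1)+\pi(k)+P[k+1,j,n]=0,\\
\rho(\rho+b+2)+\tfrac14b(b+4)+\tfrac34(k-1)^2-\pi(k)=E\equiv\frac{\chi(n)-\chi(j)}{n-j}.
\end{gathered}\tag{A.2}
$$

The second identity turns (2.6) into

$$
He=\big(E+\omega x+x^{-1}[U-\rho(\rho+1)-S_+-S_-]\big)e .
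$$

By the first, only the pole part of $P/\pi$ survives in the square bracket:

$$
\frac1{n-j}\Big[\frac{P(n)}{k+1-n}-\frac{P(j)}{k+1-j}\Big].
$$

With (A.1), this is the formula for $H$.

For $K-kH$ we evaluate $[(j-k)\hat B_n-(n-k)\hat B_j]e/(n-j)$. The $\omega$ terms cancel. The $\chi$ terms give $-\chi(k)-(\rho+k+1-\tau)S_+$. The $P$ terms give

$$
x^{-1}\big\{P[j,n]+(\rho-l-m)[U-\rho(\rho+1)-S_+-S_-]\big\}.
$$

Put $n'=j+n-k$, so that $n'-k-1=\rho-l-m$. Then $P[j,n]=P[k,n']-2\rho\pi(k)$. Also, (A.2) for the pair $(k,n')$ gives $U-\rho(\rho+1)=-P[k+1,k,n']$. The braces become

$$
(\rho+l+m)S_+-(\rho-l-m)S_-+P(k+1)-P(k),
$$

which proves (2.13).

**2. Proof of (2.18).** Define

$$
G\wedge G'=\frac{[G]_2[G']_1-[G]_1[G']_2}{[z]_2[1]_1-[z]_1[1]_2}.
$$

The denominator equals $\langle h|h[\phi]\rangle$ and is nonzero. By (2.15), an operator acting on $e_{jn}$ as $(G_nG'_j-G_jG'_n)/(n-j)$ has expectation value $G\wedge G'$. The definition also gives

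$$
G\wedge z=\{z\}\,(G\wedge1)-\{G\}.\tag{A.3}
$$

Let $Ze_{jn}=jn\,e_{jn}$ and $\Gamma=z^2-zT$. Then

$$
\langle x\rangle=T\wedge1,\qquad\langle y\rangle=T\wedge z,\qquad g\equiv\langle(1-x)Z\rangle=\Gamma\wedge z .
$$

The Feynman–Hellmann theorem gives $\langle x\rangle=\varepsilon'$, and (A.3) then gives $\langle y\rangle$.

From (2.6) we have

$$
[H,x]=-2(\rho+1)+x(2\rho+b+3),\qquad [H,y]=k[H,x]+(1-x)S_+-S_- .\tag{A.4}
$$

On $e_{jn}$ the first commutator acts as

$$
\frac{(2n+j-2)T_n-(2j+n-2)T_j}{n-j}-2(j+n-3+\tau).
$$

Its expectation value vanishes, so $\Gamma\wedge1=\frac12\langle y\rangle-\langle x\rangle+3-\tau$. With (A.3) this gives $g$.

Finally, eliminate $S_-$ from (2.8) by (A.4), and $S_+$ by (A.1). The result is

$$
W=m_0(1-\tfrac x2)+\tfrac12(1-\tau)y-(1-x)Z-\tfrac12[H,y].\tag{A.5}
$$

This gives $\langle W\rangle$ and shows that $W$ preserves $\mathcal V$.

**3. Proof of (2.19).** Write $G\simeq G'$ when $[G]_i=[G']_i$ for $i=1,2$. For a polynomial $f$, multiply (2.16) by $wfQ(z)$, or by $wf[\omega Q(z+1)+P(z)Q(z-1)]$, and sum over $z$. This gives

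$$
f(z)t(z)\simeq-\omega[f(z)+f(z+1)]T,\tag{A.6}
$$

$$
[f(z+1)t(z+1)-f(z)t(z)]T\simeq f(z+1)P(z+1)-f(z-1)P(z).\tag{A.7}
$$

Regard symmetric polynomials in $j,n$ as operators diagonal in the basis $e_{jn}$. By (2.12),

$$
[H,j+n]=H-E-2\omega x,\qquad [H,Z]=K-Z(j+n-3)-2\omega y .
$$

The commutators $[H,x(j+n-1)]$ and $[H,xZ]$ have zero expectation value. With $\Theta=z(z-1)T-2z^3+2(4-\tau)z^2$, this says

$$
2\omega\langle x^2\rangle=\varepsilon\langle x\rangle-2g-2(3-\tau)+\Theta\wedge1,\qquad
2\omega\langle xy\rangle=\kappa\langle x\rangle-2g+\Theta\wedge z .
$$

Equations (A.6) and (A.7) with $f=1$ give

$$
3\Theta\simeq(\varepsilon+4\omega)T+(31-18\tau+2\tau^2-2C-2\varepsilon)z+P(1)-P(0)+2\kappa ,
$$

and (2.19) follows.

**4. Proof of (2.20).** The transpose of $T$ with respect to $w$ is $\bar T=-\omega^{-1}P(z)T^{-1}$. In each product of two operators, move the right factor onto the coefficients in (2.15). Then $\langle h|(y^2-xy-x^2Z)h[\phi]\rangle$ equals

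$$
\sum_{j,n}\frac{w(j)w(n)}{n-j}\Big[(j\bar T_n-n\bar T_j)\phi\cdot(jT_n-nT_j)\phi-jn\,(\bar T_n-\bar T_j)\phi\cdot(T_n-T_j)\phi\Big].
$$

The mixed terms cancel, and the remainder is divisible by $n-j$. By (2.16), $\omega\sum w\,(\bar TQ_i)(TQ_i)=-[tT-P]_i$. Therefore

$$
\omega\langle y^2-xy-x^2Z\rangle=(tT-P)\wedge z .\tag{A.8}
$$

Now use (A.7) with $f=z-3$ and (A.6) with $f=2z+2\tau-4$. Up to a multiple of $z$, which drops out of (A.8),

$$
4(tT-P)\simeq2\varepsilon\Gamma-4\omega zT+[3\kappa-2\varepsilon+(6-4\tau)\omega]T-2P(1)-2(\tau-2)\kappa .
$$

Since $zT\wedge z=\langle xZ\rangle$, the operator $Z$ remains only in $g$ and in $\langle x(1-x)Z\rangle$. We eliminate the latter by multiplying (A.5) by $x$ and using

$$
\langle x[H,y]\rangle=\tfrac12\langle[x,[H,y]]\rangle=\langle y-xy\rangle .
$$

Substituting $y^2=x^2lm+(3-\tau)xy-m_0x^2$ gives (2.20).

**5. Proof of (2.21).** Let $Y=U-S_--(1-x)S_+$ and $H_d=H-Y/x$, and define

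$$
V=xk^2+Y=C-2W+(3-\tau)y-m_0x .
$$

Then

$$
[H,V]-[K,y]=[H_d,Y]+[Y,k]k-[K-kH,y].
$$

By (2.6) and (2.13), both $[H_d,Y]+[Y,k]k$ and $[K-kH,y]$ equal

$$
[(1-x)(k-1-\rho)-l-m+(k+1-\tau)x]S_+-(\rho-l-m+k+1)S_- .
$$

Hence $[H,V]=[K,y]$, and so $(H-\varepsilon)Vh=(K-\kappa)yh$.

Differentiate $\langle h|(H-\varepsilon)v\rangle=0$ and $\langle h|(K-\kappa)v\rangle=0$ with respect to $\omega$, at fixed $v\in\mathcal V$:

$$
\langle\partial_\omega h|(H-\varepsilon)v\rangle=-\langle h|(x-\varepsilon')v\rangle,\qquad
\langle\partial_\omega h|(K-\kappa)v\rangle=-\langle h|(y-\kappa')v\rangle .
$$

The choice $v=h$ gives $\kappa'=\langle y\rangle$. The choices $v=Vh$ in the first equation and $v=yh$ in the second make the left sides equal. Therefore

$$
\langle xV\rangle-\langle x\rangle\langle V\rangle=\langle y^2\rangle-\langle y\rangle^2,
$$

which is (2.21).

**6. Proof of (2.22).** Integration by parts in (2.3) and a shift of $k$ give, for any $f(k)$,

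$$
\langle f(k)(1-x)\rho\rangle=\langle f(k)[\tfrac12(b+3)x-1]\rangle,\qquad
\langle f(k)(1-x)S_+\rangle=\langle f(k+1)S_-\rangle .\tag{A.9}
$$

In particular $\langle S_-\rangle=\langle W-(1-\frac x2)lm\rangle$. Inserting these in (2.9) gives $\langle X^S\rangle$.

The same two steps show that the $S_+$ and $S_-$ terms in the braces of (2.13) have equal expectation values. Multiplying (2.13) by $x$ then yields

$$
2\langle(\rho-l-m)S_-\rangle=\langle P(k+1)-P(k)-x\,t(k)\rangle .
$$

Consequently

$$
\begin{aligned}
\langle X^V\rangle=-(1+\tau)\langle S_-\rangle+\big\langle&\, mp_k^2+\tfrac12[P(k+1)-P(k)-xt(k)]+(1-x)\,l\,q_{k-1}^2\\
&+lm\,[\tfrac12(b+3)x-1-\tau(1-x)]\big\rangle .
\end{aligned}
$$

Insert $\langle S_-\rangle$ and $P(k+1)-P(k)=-2m(C_I-l^2)-2l(C_J-m^2)$. Apart from $-(1+\tau)\langle W\rangle$, the terms without a factor $x$ cancel. So do the terms $xm^2$ and $xm^3$. What remains is the second line of (2.22).
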